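\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Long time dynamics for CGL with arbitrary powers]{Long time dynamics for complex Ginzburg-Landau equations on compact manifolds: all dimensions and all powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing complex Ginzburg-Landau equation on a compact Riemannian manifold of any dimension, with any power $p>1$, including the energy-supercritical ones. Every weak solution with $L^2$ initial datum is bounded after a time that does not depend on the solution. It then approaches an explicit spatially homogeneous solution at the optimal exponential rate, with a constant that is also independent of the solution. We determine the leading term of the difference for both fast and slow solutions, and show that all the resulting profiles occur. This extends and sharpens the fast/slow dichotomy of Cheng, Lyu, Sun and Zheng, which concerns dimension three, $p\le5$ and $H^1$ data. The main tool is a De Giorgi type iteration that needs no maximum principle.
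\end{abstract}

\maketitle

\section{Introduction}

The complex Ginzburg-Landau equation (CGL) is a basic model of nonlinear systems in which diffusion and dispersion act together. It has the smoothing mechanism of the heat equation but no maximum principle, so its theory depends strongly on the dimension and on the growth of the nonlinearity.

In this paper $(\M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $d\ge1$. It may have a smooth boundary, in which case $\Delta_g$ carries the Neumann condition. We consider
\begin{equation}\label{CGL}
\partial_tu=z\Delta_gu-\zeta f(u),\qquad u(0)=u_0,\qquad f(u)=|u|^{p-1}u,
\end{equation}
where
\[
p>1,\qquad a:=\Re z>0,\qquad b:=\Re\zeta>0 .
\]
A \emph{weak solution} is a function
\[
u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)\cap L^{p+1}_{\rm loc}([0,\infty)\times\M)
\]
such that $\frac{\dd}{\dd t}(u,\varphi)=-z(\nabla_gu,\nabla_g\varphi)-\zeta(f(u),\varphi)$ in $\mathcal D'(0,\infty)$ for all $\varphi\in C^\infty(\M)$. No energy inequality is assumed.

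Weak solutions exist for all parameters. Their uniqueness and regularity are known under restrictions that link $d$, $p$, $z$ and $\zeta$; see \cite{DGL,GV,OY}, and \cite{KSZ} for related monotone systems. In the supercritical range, the defocusing Schr\"odinger equation, which is the limit $z=\zeta=i$, has solutions that blow up \cite{MRRS,BCGS}.

For the real heat equation with Neumann conditions, Ben Arbi \cite{Ben} proved that nonzero solutions decay either exponentially or like $t^{-1/(p-1)}$. Ghisi, Gobbino and Haraux found the profiles of the fast solutions \cite{GGH1} and showed that their data form a hypersurface \cite{GGH2}. These works use comparison arguments or growth restrictions on $f$. For CGL, the closest result is due to Cheng, Lyu, Sun and Zheng \cite[Theorem 1.1]{CLSZ}. For $d=3$, $\zeta=z$, $1<p\le5$ and $u_0\in H^1$, they prove that the solution is global and decays like $t^{-1/(p-1)}$ or faster. They also show that its fluctuation about the mean decays at some exponential rate, and that the fast/slow dichotomy holds. Other dimensions are left open in \cite[Remark 3]{CLSZ}.

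Our aim is to describe the long time behavior with no restriction on $d$, $p$ or $u_0$, and with exact rates. Put $\kappa=\zeta/b$. The solutions of \eqref{CGL} on $(0,\infty)$ that do not depend on $x$ are $0$ and
\[
m_{\tau,\theta}(t)=e^{i\theta}\big(b(p-1)(t+\tau)\big)^{-\frac{\kappa}{p-1}},\qquad \tau\ge0,\ \theta\in\mathbb R .
\]
Let $\mathcal H$ be the set of all these solutions. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $-\Delta_g$. We write $V_\lambda=\ker(\Delta_g+\lambda)$ and $X=H^1\cap L^\infty$.

\begin{theorem}[Long time behavior of all weak solutions]\label{main}
Every $u_0\in L^2(\M)$ generates a weak solution of \eqref{CGL}. There are constants $T_*$ and $C_*$, depending only on $(\M,g)$, $p$, $z$ and $\zeta$, such that every weak solution $u$ has the following properties.
\begin{enumerate}
\item[(i)] \textbf{Eventual regularity.} The solution is bounded on $[T_*,\infty)\times\M$.

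\item[(ii)] \textbf{Dichotomy with the optimal rate.} There is a unique $m_*\in\mathcal H$ such that
\begin{equation}\label{rate}
\|u(t)-m_*(t)\|_X\le C_*e^{-a\lambda_1t},\qquad t\ge T_* .
\end{equation}
We call $u$ \emph{fast} if $m_*=0$, and \emph{slow} if $m_*=m_{\tau,\theta}$.

\item[(iii)] \textbf{Exact profile.} Either $u=m_*$ on $[T_*,\infty)$, or there are an eigenvalue $\lambda>0$, a nonzero $\phi\in V_\lambda$ and $\delta>0$ such that, as $t\to\infty$, the following holds.

$\mathrm{(a)}$ If $u$ is fast, then $u(t)=e^{-z\lambda t}\big(\phi+O_X(e^{-\delta t})\big)$.

$\mathrm{(b)}$ If $u$ is slow and $\Im z\ne0$, then
\[
u(t)=m_{\tau,\theta}(t)\Big[1+t^{-\kappa/2}e^{-z\lambda t}\big(\phi+O_X(t^{-1})\big)\Big].
\]

$\mathrm{(c)}$ If $u$ is slow and $\Im z=0$, then
\[
u(t)=m_{\tau,\theta}(t)\Big[1+e^{-z\lambda t}\Big(i\Im\phi+\frac{\kappa}{t+\tau}\Re\phi+O_X(e^{-\delta t})\Big)\Big].
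\]

\item[(iv)] \textbf{Backward uniqueness.} Suppose that $u$ is locally bounded on $(0,\infty)\times\M$, or that $\zeta=z$ and $\partial_tu\in L^2_{\rm loc}((0,\infty);L^2)$. Then the first alternative in $\mathrm{(iii)}$ occurs only if $u_0$ is constant.
\end{enumerate}
If $\zeta=z$, every $u_0\in L^2$ generates a weak solution with $\partial_tu\in L^2_{\rm loc}((0,\infty);L^2)$.
\end{theorem}

\begin{remark}[Comparison with the three-dimensional result]
All four parts apply to the solutions of \cite{CLSZ}, and they give new information in that case too. The constants no longer depend on $u_0$. The exponent $a\lambda_1/4$ obtained there for the fluctuation becomes the optimal $a\lambda_1$. The amplitude and the phase of a slow solution are determined up to exponentially small errors, instead of errors $O(t^{-1})$ and $o(1)$. The profiles in $\mathrm{(iii)}$ have no counterpart in \cite{CLSZ}.
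\end{remark}

The second theorem shows that the list in (iii) cannot be shortened, and describes the set $\mathcal F\subset L^2$ of initial data of fast weak solutions.

\begin{theorem}[Existence of fast and slow solutions]\label{exist}\leavevmode
\begin{enumerate}
\item[(i)] For every $m_*\in\mathcal H$, every eigenvalue $\lambda>0$ and every nonzero $\phi\in V_\lambda$, some bounded solution on a half-line $[T,\infty)$ has the corresponding expansion in Theorem~\ref{main}$\mathrm{(iii)}$. In particular, the exponent in \eqref{rate} is optimal.
\item[(ii)] In any real three-dimensional subspace of $L^2$, every sphere centered at $0$ meets $\mathcal F$.
\item[(iii)] The set $\mathcal F$ is closed in $L^2$. If $u$ is a fast solution that is bounded on $[0,\infty)\times\M$, there is a real two-dimensional subspace $\mathcal P\subset C^\infty(\M)$ such that $u(0)+\varphi\notin\mathcal F$ for all small nonzero $\varphi\in\mathcal P$.
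\end{enumerate}
\end{theorem}

\begin{remark}[Slow solutions are generic]
Suppose that smooth data generate bounded solutions. By Lemma~\ref{ws} and Theorem~\ref{exist}$\mathrm{(iii)}$, the complement of $\mathcal F$ is then open and dense in $L^2$ and in $H^1$. This covers the setting of \cite[Theorem 1.1]{CLSZ}. There the solution is continuous in $H^2\subset L^\infty$ for $t>0$ by \cite[Section 2]{CLSZ}, and near $t=0$ it agrees with the local bounded solution. Part $\mathrm{(ii)}$ gives fast solutions of any size, whereas those of \cite[Proposition 4.4]{CLSZ} are small.
\end{remark}

\begin{remark}[What is not claimed]
We do not assert uniqueness, or regularity before $T_*$. Theorem~\ref{main} holds whether or not singularities form. Outside the two classes in $\mathrm{(iv)}$, we do not know whether a nonconstant weak solution can merge with a homogeneous one in finite time.
\end{remark}

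\subsection{Methodology}
The mass of a weak solution tends to zero at a universal rate. The difficulty is to convert small mass into a pointwise bound. The $H^2$ energy method of \cite{CLSZ} uses $d=3$ and $p\le5$. The usual level set method is not available either, because truncations of $u$ do not satisfy a useful energy inequality when $\Im z\neq0$.

Instead of truncating $u$, we subtract from it a bounded solution $h$ of a linear equation. The remainder $u-h$ is forced only where $|u|$ is large, and there the nonlinearity is dissipative, however fast it grows. At a sequence of times we move the small values of the remainder into $h$. By the Sobolev inequality, the mass of what is left decreases superlinearly. This combines the numerical scheme of De Giorgi \cite{DG} with a splitting of the data in the spirit of Calder\'on \cite{Cal}.

Once $u$ is bounded, we linearize about a homogeneous solution. Faster than exponential decay is excluded by the Dirichlet quotient method of \cite{BT,FS}, which is also used in \cite{GGH1}. The linearized potential has size $1/t$ and couples each mode with its complex conjugate. This coupling averages out exactly when $\Im z\ne0$, which explains the difference between (b) and (c).

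\textbf{Layout.} Section~\ref{s2} collects basic facts on weak solutions. Section~\ref{s3} proves eventual regularity. Section~\ref{s4} completes the proof of Theorem~\ref{main} and proves Theorem~\ref{exist}.

\textbf{Notations.} The volume measure $\mu$ is normalized by $\mu(\M)=1$. We write $\|\cdot\|_r$ for the $L^r$ norm, $(u,v)=\int u\bar v\,\dd\mu$, $\Pi_0u=\int u\,\dd\mu$ and $\Pi_0^\perp=\mathrm{Id}-\Pi_0$. Unless stated otherwise, constants depend only on $(\M,g),p,z,\zeta$. We set
\[
\rho(t)=\big(b(p-1)t\big)^{-\frac1{p-1}},\qquad \alpha=\min\{1,p-1\},\qquad E(u)=\tfrac12\|\nabla_gu\|_2^2+\tfrac1{p+1}\|u\|_{p+1}^{p+1}.
\]
The real differential $Df$ satisfies $|Df(u)|\le p|u|^{p-1}$, and it is $\alpha$-H\"older continuous on bounded sets.

\section{Weak solution theory}\label{s2}

\subsection{The linear equation}
The manifold $\M$ is doubling, and its heat kernel has a Gaussian upper bound \cite{LY,CKO}. These two properties imply that $e^{s\Delta_g}$ is bounded on $L^r$, $1\le r\le\infty$, uniformly in each sector $|\arg s|\le\vartheta<\pi/2$; see \cite{CCO} or \cite[Chapter 7]{Ou}. Let $S(t)=e^{tz\Delta_g}$. Writing $S(t)=e^{\frac a2t\Delta_g}e^{(z-\frac a2)t\Delta_g}$, we obtain a constant $L$ such that
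\begin{equation}\label{lin}
\|S(t)\|_{L^r\to L^q}\le Lt^{-\frac d2(\frac1r-\frac1q)},\qquad \|\nabla_gS(t)\|_{L^2\to L^2}\le Lt^{-\frac12}
\end{equation}
for $0<t\le1$ and $2\le r\le q\le\infty$.

\begin{lemma}[Mass identity]\label{mass}
Let $I=[t_0,t_1]$ and $F\in L^{\frac{p+1}p}(I\times\M)$. Let $w\in L^2(I;H^1)\cap L^{p+1}(I\times\M)$ be weakly continuous in $L^2$ and solve $\partial_tw=z\Delta_gw+F$ weakly. Then $w\in C(I;L^2)$, and for $t\in I$,
\[
\|w(t)\|_2^2+2a\int_{t_0}^t\|\nabla_gw\|_2^2\,\dd s=\|w(t_0)\|_2^2+2\Re\int_{t_0}^t(F,w)\,\dd s .
\]
\end{lemma}

\begin{proof}
The operator $J_\varepsilon=e^{\varepsilon\Delta_g}$ maps $L^1$ into the domain of $\Delta_g$. Hence $J_\varepsilon w$ is absolutely continuous in $L^2$, and the identity holds for $J_\varepsilon w$ and $J_\varepsilon F$. As $\varepsilon\to0$, $J_\varepsilon\to\mathrm{Id}$ strongly on $H^1$ and on $L^r$ for $1<r<\infty$, so the identity passes to the limit. It shows that $\|w(t)\|_2$ is continuous, which gives strong continuity.
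\end{proof}

\begin{lemma}\label{linlem}
Let $w\in C_tL^2$ solve $\partial_tw=z\Delta_gw+F$.
\begin{enumerate}
\item[(a)] If $w$ is bounded and $|F|\le\Lambda|w|+\gamma$ on $[t-1,t]\times\M$, then
\[
\|w(t)\|_X\le C(\Lambda)\big(\|w(t-1)\|_2+\gamma\big).
\]
\item[(b)] Let $\|F(t)\|_2\le\beta(t)\|w(t)\|_2$ on an interval $I$ with left endpoint $t_0\in I$, where $\beta\in L^2\cap L^\infty(I)$. If $w(t_0)\ne0$, then $\|w(t)\|_2\ge ce^{-Ct}$ on $I$, for some $c,C>0$ depending on $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t-1\le s<s'\le t$. Duhamel's formula, \eqref{lin} and Gr\"onwall's inequality give $\|w(s')\|_r\le C(\|w(s)\|_r+\gamma)$ for $2\le r\le\infty$. If $\frac1r-\frac1q=\frac1{2d}$, a second use of Duhamel's formula gives
\[
\|w(s')\|_q\le C(s'-s)^{-1/4}\big(\|w(s)\|_r+\gamma\big).
\]
After $d$ such steps we reach $q=\infty$. The gradient is bounded in the same way, using the second estimate in \eqref{lin}.

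(b) By maximal $L^2$ regularity, $\partial_tw$ and $\Delta_gw$ are locally in $L^2_{t,x}$ for $t>t_0$. As long as $w\ne0$, set $N=\|\nabla_gw\|_2^2/\|w\|_2^2$ and $y=-\Delta_gw-Nw$. Since $(w,y)=0$,
\[
N'=\frac{2\Re(\partial_tw,y)}{\|w\|_2^2}\le\frac{-2a\|y\|_2^2+2\beta\|w\|_2\|y\|_2}{\|w\|_2^2}\le\frac{\beta^2}{2a}.
\]
So $N$ is bounded from any time slightly after $t_0$ onwards. The claim follows from $(\log\|w\|_2)'\ge-aN-\beta$.
\end{proof}

\subsection{Existence, compactness and weak-strong uniqueness}
By Lemma~\ref{mass}, every weak solution satisfies
\begin{equation}\label{diss}
\frac{\dd}{\dd t}\|u\|_2^2+2a\|\nabla_gu\|_2^2+2b\|u\|_{p+1}^{p+1}=0 .
\end{equation}
Let $P_N$ be the orthogonal projection onto $V_{\lambda_0}\oplus\dots\oplus V_{\lambda_N}$. The Galerkin approximation of order $N$ solves
\[
\partial_tu=z\Delta_gu-\zeta P_Nf(u),\qquad u(0)=P_Nu_0 .
\]
It also satisfies \eqref{diss}, and so it is global. The next lemma is standard; compare \cite{DGL}.

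\begin{lemma}\label{compact}
Let $u^n$ be weak solutions, or Galerkin approximations whose orders tend to infinity, with $u^n(0)\to u_0$ in $L^2$. Along a subsequence, $u^n(t)\rightharpoonup u(t)$ in $L^2$ for every $t\ge0$, where $u$ is a weak solution with datum $u_0$. For Galerkin approximations with $\zeta=z$, the limit satisfies $\partial_tu\in L^2_{\rm loc}((0,\infty);L^2)$.
\end{lemma}

\begin{proof}
By \eqref{diss}, the sequence is bounded in $L_t^\infty L^2\cap L_t^2H^1\cap L_{t,x}^{p+1}$ on bounded time intervals. By the equation, each Fourier coefficient of $u^n$ is equicontinuous in $t$. A subsequence therefore converges weakly in $L^2$, locally uniformly in $t$. The $L_t^2H^1$ bound upgrades this to convergence in $L^2_{t,x}$, and we may assume convergence almost everywhere. Then $f(u^n)\rightharpoonup f(u)$ in $L^{(p+1)/p}_{t,x}$. Thus the equation holds when tested against eigenfunctions, whose span is dense in $H^1\cap L^{p+1}$. Lemma~\ref{mass} gives continuity in $L^2$.

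If $\zeta=z$, Galerkin approximations satisfy $\frac{\dd}{\dd t}E(u^n)=-a|z|^{-2}\|\partial_tu^n\|_2^2$. Together with \eqref{diss}, this gives
\[
tE(u^n(t))\le\int_0^tE(u^n)\,\dd s\le C\|u^n(0)\|_2^2 .
\]
Hence $\partial_tu^n$ is bounded in $L^2((t,\infty);L^2)$ for each $t>0$.
\end{proof}

This proves the two existence statements in Theorem~\ref{main}.

We will use the following observation twice. Let $\Psi:\mathbb C^2\to\mathbb R$ be continuous and homogeneous of degree $p+1$. Suppose that $\Psi(0,w)>0$ for $w\ne0$, and that $|\Psi(h,w)|\le C(|h|+|w|)^{p-1}|w|^2$. Then
\begin{equation}\label{hom}
\Psi(h,w)\ge-C'|h|^{p-1}|w|^2 .
\end{equation}
Indeed, $\Psi\ge0$ when $|h|/|w|$ is small enough, and otherwise the bound on $|\Psi|$ applies.

\begin{lemma}\label{ws}
If $h$ is a solution that is bounded on $[0,T]\times\M$, then every weak solution $u$ with $u(0)=h(0)$ equals $h$ on $[0,T]$.
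\end{lemma}

\begin{proof}
Apply Lemma~\ref{mass} to $w=u-h$. Then use \eqref{hom} with $\Psi=\Re\big(\zeta(f(h+w)-f(h))\bar w\big)$, and Gr\"onwall's inequality.
\end{proof}

\section{Decay estimates and eventual regularity}\label{s3}

\subsection{Decay of the mass}
Since $\|u\|_2\le\|u\|_{p+1}$, identity \eqref{diss} gives $\frac{\dd}{\dd t}\|u\|_2^{1-p}\ge b(p-1)$ as long as $u\neq0$. Hence every weak solution satisfies
\begin{equation}\label{L2}
\|u(t)\|_2\le\rho(t),\qquad t>0 .
\end{equation}

\subsection{From small mass to a pointwise bound}

\begin{proposition}\label{DG}
There are $\varepsilon_0,C_0>0$ such that, for every weak solution and every $t\ge0$,
\[
\|u(t)\|_2\le\varepsilon_0\quad\Longrightarrow\quad\|u(t+1)\|_\infty\le C_0\|u(t)\|_2 .
\]
\end{proposition}

\begin{proof}
We may assume that $t=0$ and, by \eqref{diss}, that $u(0)\ne0$. Let $\eta=b/|\zeta|$, and define $K_0$ by $L|\zeta|K_0^{p-1}=\eta/2$. Fix $0<K\le K_0$, and split the nonlinearity as
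\[
f(u)=F_1+F_2,\qquad F_1=f(u)\mathbf 1_{\{|u|\le K\}},\qquad F_2=f(u)\mathbf 1_{\{|u|>K\}} .
\]
For any $h$ with $|h|\le\eta K$, we have the pointwise inequality
\begin{equation}\label{sign}
\Re\big(\zeta F_2\,\overline{(u-h)}\big)\ge|u|^p\big(b|u|-|\zeta||h|\big)\mathbf 1_{\{|u|>K\}}\ge0 .
\end{equation}

\emph{Step 1: the remainders.} Let $k_j=2^{-j}\eta K/(2L)$. Suppose we have chosen times $0=t_0<\dots<t_n\le1-2^{-n}$ and functions $g_1,\dots,g_n$ with $\|g_j\|_\infty\le k_j$. On $[t_n,1]$, define
\[
h_n(t)=-\zeta\int_0^tS(t-s)F_1(s)\,\dd s+\sum_{j=1}^nS(t-t_j)g_j,\qquad w_n=u-h_n .
\]
By \eqref{lin} with $r=q=\infty$,
\[
|h_n|\le L|\zeta|K^p+L\sum_{j\ge1}k_j\le\eta K .
\]
Moreover $h_n\in C_tL^2\cap L_t^2H^1$, and $\partial_tw_n=z\Delta_gw_n-\zeta F_2$. Put $\delta_n=\|w_n(t_n)\|_2$, so that $\delta_0=\|u(0)\|_2$. Lemma~\ref{mass} and \eqref{sign} give
\begin{equation}\label{wn}
\|w_n(t)\|_2^2+2a\int_{t_n}^t\|\nabla_gw_n\|_2^2\,\dd s\le\delta_n^2,\qquad t_n\le t\le1 .
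\end{equation}

\emph{Step 2: the induction.} By \eqref{wn}, there is a time $t_{n+1}\in(t_n,t_n+2^{-n-1})$ such that $W=w_n(t_{n+1})$ satisfies
\[
\|W\|_{H^1}^2\le(1+2^n/a)\,\delta_n^2 .
\]
Set $g_{n+1}=W\mathbf 1_{\{|W|\le k_{n+1}\}}$. Then $w_{n+1}(t_{n+1})=W\mathbf 1_{\{|W|>k_{n+1}\}}$. Fix $q>2$, depending only on $d$, with $H^1\subset L^q$. We obtain
\[
\delta_{n+1}^2\le k_{n+1}^{2-q}\|W\|_q^q\le CK^{2-q}\,2^{n(q-2)}\,2^{nq/2}\,\delta_n^q .
\]
With $Y_n=\delta_n^2/K^2$ and $\nu=\frac q2-1>0$, this reads
\[
Y_{n+1}\le C_1C_2^{\,n}\,Y_n^{1+\nu},
\]
where $C_1,C_2>1$ do not depend on $K$ or $u$. If $Y_0\le c_0^2:=C_1^{-1/\nu}C_2^{-1/\nu^2}$, induction gives $Y_n\le C_2^{-n/\nu}Y_0$. In that case $\delta_n\to0$.

\emph{Step 3: conclusion.} Let $\varepsilon_0=c_0K_0$ and $K=\|u(0)\|_2/c_0$. Then $K\le K_0$ and $Y_0=c_0^2$. Since $|h_n(1)|\le\eta K$, estimate \eqref{wn} yields
\[
\big\|(|u(1)|-\eta K)_+\big\|_2\le\|w_n(1)\|_2\le\delta_n\to0 .
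\]
Hence $\|u(1)\|_\infty\le\eta K=(\eta/c_0)\|u(0)\|_2$.
\end{proof}

Choose $T_0\ge2$ with $\rho(T_0-1)\le\varepsilon_0$. By \eqref{L2} and Proposition~\ref{DG}, every weak solution satisfies
\begin{equation}\label{Linf}
\|u(t)\|_\infty^{p-1}\le C/t,\qquad t\ge T_0 .
\end{equation}
We set $T_1=T_0+1$ and $T_*=T_0+2$. This proves Theorem~\ref{main}(i).

\section{Asymptotic profile}\label{s4}

\subsection{Selection of the homogeneous solution}

\begin{proposition}\label{shadow}
For every weak solution $u$ there is a unique $m_*\in\mathcal H$ such that
\[
\|u(t)-m_*(t)\|_X\le Ct^Ce^{-a\lambda_1t},\qquad t\ge T_1 .
\]
\end{proposition}

\begin{proof}
As in \cite{CLSZ}, write $u=m+v$ with $m=\Pi_0u$. For $t\ge T_0$, \eqref{Linf} gives $|f(u)-f(m)|\le C|v|/t$. The fluctuation solves $\partial_tv=z\Delta_gv-\zeta\Pi_0^\perp(f(u)-f(m))$. By Poincar\'e's inequality,
\[
\tfrac12\tfrac{\dd}{\dd t}\|v\|_2^2\le(-a\lambda_1+C/t)\|v\|_2^2,\qquad\text{so}\qquad\|v(t)\|_2\le Ct^Ce^{-a\lambda_1t}.
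\]
The mean solves $m'=-\zeta f(m)+r$, where $|r|\le C\|v\|_2$.

The values at time $n$ of the elements of $\mathcal H$ fill the closed disc of radius $\rho(n)$. By \eqref{L2}, for each integer $n\ge T_0$ there is therefore $m_n\in\mathcal H$ with $m_n(n)=m(n)$. Since $|m|,|m_n|\le\rho$, we have $|(m-m_n)'|\le\frac Ct|m-m_n|+|r|$. Integrating backward from $n$ gives
\[
|m(t)-m_n(t)|\le\int_t^n(s/t)^C|r(s)|\,\dd s\le Ct^Ce^{-a\lambda_1t},\qquad T_0\le t\le n .
\]
A subsequence of $m_n$ converges pointwise to some $m_*\in\mathcal H$; the limit is $0$ if the parameters $\tau$ tend to infinity. This proves the estimate in $L^2$ for $t\ge T_0$. The function $w=u-m_*$ satisfies
\begin{equation}\label{wineq}
|\partial_tw-z\Delta_gw|\le C|w|/t,\qquad t\ge T_0,
\end{equation}
so Lemma~\ref{linlem}(a) gives the estimate in $X$. Finally, by Gr\"onwall's inequality, two distinct elements of $\mathcal H$ stay at distance at least $ct^{-C}$ for $t\ge1$. Hence $m_*$ is unique.
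\end{proof}

\subsection{The linearized equation}
Fix $m_*\in\mathcal H$, and consider
\begin{equation}\label{L}
\partial_t\xi=z\Delta_g\xi-\zeta Df(m_*(t))\xi,\qquad t\ge1 .
\end{equation}
The last term is a combination of $\xi$ and $\bar\xi$, with coefficients that are independent of $x$ and bounded by $C/t$. Each $V_\lambda$ is stable under conjugation. The real-linear evolution operator $U(t,s)$ of \eqref{L} therefore commutes with the spectral projections. On $V_\lambda$ the equation is an ODE, and its nonzero solutions satisfy
\begin{equation}\label{rough}
(s/t)^C\le e^{a\lambda(t-s)}\frac{\|\xi(t)\|_2}{\|\xi(s)\|_2}\le(t/s)^C,\qquad t\ge s\ge1,
\end{equation}
with $C$ independent of $\lambda$ and $m_*$.

\begin{lemma}\label{ode}
Let $\lambda>0$ be an eigenvalue. There is a real-linear bijection $\phi\mapsto\xi_\phi$ from $V_\lambda$ onto the space of $V_\lambda$-valued solutions of \eqref{L}, such that
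\[
\xi_\phi(t)=\begin{cases}
e^{-z\lambda t}\phi,& m_*=0,\\
m_*(t)\,t^{-\kappa/2}e^{-z\lambda t}\big(\phi+O(t^{-1})\big),& m_*=m_{\tau,\theta},\ \Im z\ne0,\\
m_*(t)\,e^{-z\lambda t}\big(i\Im\phi+\frac\kappa{t+\tau}\Re\phi\big),& m_*=m_{\tau,\theta},\ \Im z=0 .
\end{cases}
\]
Moreover, with $C_\lambda$ independent of $m_*$,
\begin{equation}\label{unif}
\|\xi_\phi(t)\|_2\le C_\lambda e^{-a\lambda(t-t')}\|\xi_\phi(t')\|_2,\qquad t\ge t'\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The case $m_*=0$ is clear. Otherwise put $s=t+\tau$ and $\xi=m_*\chi$. We have
\[
Df(m_*)(m_*\chi)=f(m_*)\big(\chi+(p-1)\Re\chi\big),\qquad (p-1)\zeta|m_*|^{p-1}=\kappa/s .
\]
Hence \eqref{L} becomes
\[
\chi'=-z\lambda\chi-\frac\kappa s\Re\chi .
\]
As $|m_*|$ is decreasing, it suffices to prove \eqref{unif} for $\chi$.

Suppose $\Im z=0$. Since $\Re\kappa=1$, the general solution is $\chi=e^{-z\lambda t}(i\phi_2+\kappa s^{-1}\phi_1)$, with real-valued $\phi_1,\phi_2\in V_\lambda$. We take $\phi=\phi_1+i\phi_2$. The quantity $e^{a\lambda t}\|\chi\|_2$ is comparable to $\|\phi_2\|_2+s^{-1}\|\phi_1\|_2$, which is nonincreasing. This gives \eqref{unif}.

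Suppose $\omega=\Im z\ne0$. Then $y=s^{\kappa/2}e^{z\lambda t}\chi$ solves
\[
y'=c(t)\bar y,\qquad c(t)=-\tfrac\kappa2\,s^{-1+i\Im\kappa}e^{2i\omega\lambda t}.
\]
Integration by parts shows that $G(t)=\int_t^\infty c$ converges and that $|G|\le C_\lambda/s$. The function $\tilde y=y+G\bar y$ satisfies $\tilde y'=G\bar c\,y$, so $\|\tilde y'\|_2\le C_\lambda s^{-2}\|y\|_2$.

Choose $s_0$, independent of $\tau$, such that $|G|\le\frac12$ for $s\ge s_0$. In this range $\|\tilde y\|_2$ and $\|y\|_2$ are comparable. By Gr\"onwall's inequality, $\tilde y$ has a limit $\phi$, we have $y=\phi+O(s^{-1})$, and $\|y(t)\|_2$ is comparable to $\|\phi\|_2$. The last property extends to $1\le s\le s_0$ because $|c|\le C$. Thus the real-linear map $y\mapsto\phi$ is injective, hence bijective, and \eqref{unif} holds. Finally, $s^{-\kappa/2}=t^{-\kappa/2}(1+O(t^{-1}))$.
\end{proof}

We next solve the inhomogeneous version of \eqref{L}. Given $\sigma>0$, choose
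\[
\sigma<\sigma_1<\sigma_2<(1+\alpha)\sigma
\]
so that no number $a\lambda_j$ lies in $(\sigma,\sigma_2]$. Let $P$ be the projection onto the sum of the $V_{\lambda_j}$ with $a\lambda_j\le\sigma$, and let $Q=\mathrm{Id}-P$. For $t\ge s\ge1$ we have
\begin{equation}\label{dich}
\begin{aligned}
\|U(t,s)Q\|_{L^\infty\to L^\infty}&\le C_\sigma e^{-\sigma_2(t-s)},\\
\|U(s,t)P\|_{L^\infty\to L^\infty}&\le C_\sigma(1+t-s)^Ce^{\sigma(t-s)} .
\end{aligned}
\end{equation}
In $L^2$, both bounds follow from \eqref{rough} and $t/s\le1+t-s$. The second extends to $L^\infty$ because $P$ has finite rank and smooth range. The first extends to $L^\infty$ by Lemma~\ref{linlem}(a) when $t-s\ge1$, and by \eqref{lin} and Gr\"onwall's inequality when $t-s\le1$.

For $T\ge1$, define $\|R\|_*=\sup_{t\ge T}e^{\sigma_1t}\|R(t)\|_\infty$ and
\[
\mathcal GR(t)=\int_T^tU(t,s)QR(s)\,\dd s-\int_t^\infty U(t,s)PR(s)\,\dd s .
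\]
Then $\mathcal GR$ solves \eqref{L} with the additional source $R$. By \eqref{dich},
\begin{equation}\label{green}
\|\mathcal GR\|_*\le C_\sigma\|R\|_*,
\end{equation}
uniformly in $T$ and $m_*$.

\subsection{Optimal rate and exact profile}
A function $u=m_*+w$ solves \eqref{CGL} if and only if $w$ solves \eqref{L} with the source
\[
R(w)=-\zeta\big(f(m_*+w)-f(m_*)-Df(m_*)w\big).
\]
We have $R(0)=0$. For $t\ge1$ and $w_1,w_2$ in a bounded set,
\begin{equation}\label{R}
|R(w_1)-R(w_2)|\le C(|w_1|+|w_2|)^\alpha|w_1-w_2| .
\end{equation}

\begin{lemma}\label{step}
Let $u$ be a weak solution, let $w=u-m_*$, and let $\sigma>0$. Suppose that for each $\gamma<\sigma$ we have $\|w(t)\|_\infty\le A_\gamma e^{-\gamma t}$ for $t\ge T_1$. Then \eqref{L} has a solution $\xi$ with values in $\ker(\Delta_g+\sigma/a)$ such that
\[
\|w(t)-\xi(t)\|_X\le Ae^{-\sigma_1t},\qquad t\ge T_* .
\]
The constant $A$ depends on $u$ only through $\sigma$ and the $A_\gamma$.
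\end{lemma}

\begin{proof}
Take $T=T_1$. Since $\sigma_1<(1+\alpha)\sigma$, \eqref{R} gives $\|R(w)\|_*\le A$. The function $w-\mathcal GR(w)$ solves \eqref{L}. Hence
\[
w(t)=\xi(t)+U(t,T_1)Qw(T_1)+\mathcal GR(w)(t),
\]
where $\xi=P(w-\mathcal GR(w))$ solves \eqref{L}. By \eqref{dich} and \eqref{green}, $\|w-\xi\|_*\le A$.

In particular, $\xi=O(e^{-\gamma t})$ for every $\gamma<\sigma$. By the lower bound in \eqref{rough}, the components of $\xi$ in the spaces $V_{\lambda_j}$ with $a\lambda_j<\sigma$ must vanish. Lemma~\ref{linlem}(a), applied to $w-\xi$, gives the bound in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$\mathrm{(ii)}$ and $\mathrm{(iii)}$]
By Proposition~\ref{shadow}, Lemma~\ref{step} applies with $\sigma=a\lambda_1$ and constants independent of $u$. It gives a $V_{\lambda_1}$-valued solution $\xi$ of \eqref{L} with $\|w-\xi\|_X\le Ce^{-\sigma_1t}$. In particular $\|\xi(T_*)\|_2\le C$. By \eqref{unif} and the equivalence of norms on $V_{\lambda_1}$, we have $\|\xi(t)\|_X\le Ce^{-a\lambda_1t}$. This proves \eqref{rate}.

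Suppose now that $w$ does not vanish identically on $[T_*,\infty)$. By \eqref{wineq} and Lemma~\ref{linlem}(b), the number
\[
\sigma=\sup\{\gamma:\ \|w(t)\|_\infty=O(e^{-\gamma t})\}\ge a\lambda_1
\]
is finite. Apply Lemma~\ref{step} with this $\sigma$. Since $\sigma_1>\sigma$, the resulting $\xi$ is not zero. Therefore $\sigma=a\lambda$ for an eigenvalue $\lambda>0$, and $\xi=\xi_\phi$ with $\phi\ne0$. The expansions follow from Lemma~\ref{ode}, because $|m_{\tau,\theta}|^{-1}$ grows only polynomially.
\end{proof}

\subsection{Backward uniqueness}

\begin{proof}[Proof of Theorem \ref{main}$\mathrm{(iv)}$]
Let $w=u-m_*$ and suppose that $w(T_*)=0$. It suffices to show that $w(t_0)=0$ for every $t_0\in(0,T_*)$. Indeed, $u_0$ is then an $L^2$ limit of constants. If $u$ is locally bounded, this follows from Lemma~\ref{linlem}(b) on $[t_0,T_*]$.

Assume instead that $\zeta=z$ and $\partial_tu\in L^2_{\rm loc}((0,\infty);L^2)$. Below, constants may depend on $t_0$. The functional $E$ is convex and lower semicontinuous on $L^2$, and $-z^{-1}\partial_tu\in\partial E(u)$ for almost every $t$. By the chain rule for convex functionals \cite[Lemme 3.3]{Br}, $E(u(t))$ is locally absolutely continuous, with derivative $\Re(-z^{-1}\partial_tu,\partial_tu)$.

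Introduce the mass and the relative energy
\[
M=\|w\|_2^2,\qquad H=E(u)-E(m_*)-\Re(f(m_*),w).
\]
By Taylor's formula, $H-\frac12\|\nabla_gw\|_2^2$ is comparable to $\int(|m_*|+|w|)^{p-1}|w|^2\,\dd\mu$. Let
\[
B=-z^{-1}\partial_tw=-\Delta_gw+f(u)-f(m_*).
\]
Using the symmetry of $Df(m_*)$, we compute
\[
H'=-a\|B\|_2^2+\Re\big(f(u)-f(m_*)-Df(m_*)w,\ m_*'\big).
\]
Here $|m_*'|\le C|m_*|$. Treating the cases $|w|\le|m_*|/2$ and $|w|>|m_*|/2$ separately, we find
\[
|m_*|\,|f(u)-f(m_*)-Df(m_*)w|\le C(|m_*|+|w|)^{p-1}|w|^2 .
\]
Hence $H'\le-a\|B\|_2^2+CH$.

Put $I=\Re(B,w)$ and $J=a^{-1}\Re\big(z(B,w)\big)$. Then
\[
M'=-2aJ,\qquad |J|\le CH,\qquad M\|B\|_2^2\ge I^2\ge4H(I-H).
\]
Consequently, wherever $M>0$,
\[
\Big(\frac HM\Big)'\le C\frac HM-\frac{2aH}{M^2}\,(2I-2H-J).
\]
The gradient terms cancel in $2I-2H-J$. What remains is $\int\Psi(m_*,w)\,\dd\mu$, where $\Psi$ satisfies the hypotheses of \eqref{hom}, with
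\[
\Psi(0,w)=\Big(2-\frac2{p+1}-1\Big)|w|^{p+1}=\frac{p-1}{p+1}|w|^{p+1}.
\]
Thus $2I-2H-J\ge-CM$, and $(H/M)'\le CH/M$.

If $M(t_0)>0$, then $H/M$ stays bounded up to the first zero of $M$ in $(t_0,T_*]$. So $M'\ge-CM$ up to that zero, which is impossible. Hence $w(t_0)=0$.
\end{proof}

\subsection{Existence of fast and slow solutions}

\begin{proof}[Proof of Theorem \ref{exist}]
(i) We use a fixed point argument with data at infinity, as in \cite{GGH1,CLSZ}. Let $\sigma=a\lambda$ and $\xi=\xi_\phi$. Constants may now depend on $\lambda$ and $\phi$. If $\|\psi\|_*\le1$, then $\|\xi(t)+\psi(t)\|_\infty\le Ce^{-\sigma t}$ by \eqref{unif}. By \eqref{R} and \eqref{green}, the map
\[
\psi\longmapsto\mathcal GR(\xi+\psi)
\]
sends the unit ball into the ball of radius $Ce^{-((1+\alpha)\sigma-\sigma_1)T}$. Its Lipschitz constant is at most $Ce^{-\alpha\sigma T}$. For large $T$ it has a fixed point $\psi$, and $u=m_*+\xi+\psi$ solves \eqref{CGL} on $[T,\infty)$. Lemma~\ref{linlem}(a) gives $\|\psi(t)\|_X=O(e^{-\sigma_1t})$, and the expansion follows from Lemma~\ref{ode}. Taking $m_*=0$, $\lambda=\lambda_1$ and translating in time shows that the exponent in \eqref{rate} is optimal.

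(ii) Let $\Sigma$ be the sphere, and let $n\ge T_*$ be an integer. Consider the map that sends $u_0\in\Sigma$ to the mean, at time $n$, of its Galerkin approximation of order $N$. This map is continuous and odd, with values in $\mathbb C\simeq\mathbb R^2$. By the Borsuk-Ulam theorem it has a zero. Letting $N\to\infty$ in Lemma~\ref{compact}, we obtain a weak solution $u^n$ with $u^n(0)\in\Sigma$ and $\Pi_0u^n(n)=0$.

By \eqref{rate}, the associated homogeneous solution satisfies $|m_*^n(n)|\le C_*e^{-a\lambda_1n}$. The explicit form of $m_{\tau,\theta}$ then shows that $m_*^n(t)\to0$ for each fixed $t$. Apply Lemma~\ref{compact} again to a subsequence of $u^n$. The limit $u$ has its datum in $\Sigma$, and \eqref{rate} gives $\|u(t)\|_2\le C_*e^{-a\lambda_1t}$ for $t\ge T_*$. So $u$ is fast.

(iii) The constants in \eqref{rate} do not depend on the solution, so Lemma~\ref{compact} shows in the same way that $\mathcal F$ is closed.

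Let $u$ and $\tilde u$ be any two fast solutions, and let $D=\tilde u-u$. By \eqref{rate},
\[
|\partial_tD-z\Delta_gD|\le Ce^{-(p-1)a\lambda_1t}|D|,\qquad t\ge T_* .
\]
Hence $\|D(t)\|_2\le C\|D(T)\|_2$ for $t\ge T\ge T_*$. Since $\Pi_0D(t)\to0$, integrating the equation for $\Pi_0D$ over $[T,\infty)$ gives $|\Pi_0D(T)|\le Ce^{-(p-1)a\lambda_1T}\|D(T)\|_2$. We fix $T$ so large that every such pair satisfies
\begin{equation}\label{cone}
|\Pi_0D(T)|\le\tfrac12\|D(T)\|_2 .
\end{equation}

Now let $u$ be fast and bounded. Let $\mathcal L$ be the solution operator, from time $0$ to time $T$, of $\partial_t\xi=z\Delta_g\xi-\zeta Df(u)\xi$. It is bounded on the real Hilbert space $L^2$. After time reversal, the adjoint equation satisfies the hypotheses of Lemma~\ref{linlem}(b), with $\bar z$ in place of $z$. Thus $\mathcal L^*$ is injective, and $\mathcal L$ has dense range. Choose smooth $\varphi_1,\varphi_2$ with
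\[
\|\mathcal L\varphi_1-1\|_2\le\tfrac1{10},\qquad\|\mathcal L\varphi_2-i\|_2\le\tfrac1{10}.
\]
For $c\in\mathbb C$, set $\varphi_c=(\Re c)\varphi_1+(\Im c)\varphi_2$. Then $\|\mathcal L\varphi_c-c\|_2\le|c|/5$. In particular, the $\varphi_c$ form a real two-dimensional space $\mathcal P$.

For small $c$, Duhamel's formula and \eqref{lin} give a bounded solution $\tilde u$ on $[0,T]$ with datum $u(0)+\varphi_c$, such that $D=\tilde u-u=O(|c|)$ uniformly. The H\"older continuity of $Df$ and Gr\"onwall's inequality then give $D(T)=\mathcal L\varphi_c+O(|c|^{1+\alpha})$. So, for small $c\ne0$, we have $\|D(T)-c\|_2\le|c|/4$, and
\[
|\Pi_0D(T)|\ge\tfrac34|c|>\tfrac58|c|\ge\tfrac12\|D(T)\|_2 .
\]
By Lemma~\ref{ws}, every weak solution with datum $u(0)+\varphi_c$ equals $\tilde u$ on $[0,T]$. By \eqref{cone}, none of them is fast.
\end{proof}

\end{document}
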